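\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,times}
\numberwithin{equation}{subsection}
\newtheorem{mthm}{Theorem}[section]
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{keylem}[equation]{Key Lemma}
\newtheorem{prop}[equation]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cX}{\mathscr X}
\newcommand{\cN}{\mathscr N}
\newcommand{\T}{\mathfrak T}
\newcommand{\OO}{\mathfrak o}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Lam}{\varLambda}
\newcommand{\Xb}{\overline X}
\newcommand{\mur}{\mu_{p^r}^{\otimes 2}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ptor}{{p\text{-}\mathrm{tors}}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
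\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\corank}{corank}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title[Split coverings and finiteness]{Split coverings and the finiteness theorem of Saito and Sato for arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a projective smooth variety over a number field. Saito and Sato proved that the Bloch--Kato conjecture for the $p$-adic regulator on $\CH^2(X,1)$ implies the finiteness of the $p$-primary torsion of $\CH^2(X)$ and of an unramified cohomology group, and that the converse holds under the Tate conjecture for divisors. We give a short proof of both implications under the same hypotheses. The two groups are treated together, through the everywhere unramified classes in $H^3(X,\Q_p/\Z_p(2))$. The main local step is an orthogonality relation between these classes and the coverings which split completely over a closed fiber.
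\end{abstract}
\maketitle

\section{Introduction}

Fix a prime $p\ge5$ and put $\Lam:=\Q_p/\Z_p$. Let $X$ be a projective smooth variety over an algebraic number field $k$, let $K$ be its function field, and put
\[ \Xb:=X\otimes_k\overline k,\qquad A:=H^2(\Xb,\Lam(2)). \]
Bloch and Kato \cite{BK2} predict that the image of a $p$-adic regulator map is cut out in Galois cohomology by local conditions. For $\CH^2(X,1)$ and divisible coefficients, the prediction reads as follows (the Selmer group $H^1_g(k,A)$ is recalled in \S\ref{selmer}).
\begin{quote}
{\bf H1*:} {\it The regulator map $\CH^2(X,1)\otimes\Lam\to H^1(k,A)$ has image $H^1_g(k,A)_\Div$.}
\end{quote}
This is known when $H^2(X,\mathscr O_X)=0$ and for some special surfaces; see \cite{SS}, Fact 1.1.

Suppose given a regular proper flat model $\cX$ of $X$ over the integer ring $\OO_k$, with good or semistable reduction at the places above $p$. Let $\T_r(2)$ be Sato's $p$-adic \'etale Tate twist on $\cX$ \cite{Sat}, and put $\T_\infty(2):=\varinjlim_r\T_r(2)$. We write $H^3_\ur(K,X;\Lam(2))$ for the group of those classes in $H^3(K,\Lam(2))$ which come from $H^3(X,\Lam(2))$ and have zero boundary in $H^4_y(\cX,\T_\infty(2))$ for all points $y\in\cX$ of codimension one. Consider also the condition
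\begin{quote}
{\bf T:} {\it Each closed fiber of $\cX$, with its reduced structure, is a simple normal crossing divisor, and its irreducible components satisfy the Tate conjecture in codimension one.}
\end{quote}
Our purpose is to give a short proof of the following result (\cite{SS}, Theorem 1.2).

\begin{mthm}[Saito--Sato]\label{main}
\begin{enumerate}
\item[(1)] If {\bf H1*} holds, then the groups $\CH^2(X)_\ptor$ and $H^3_\ur(K,X;\Lam(2))$ are finite.
\item[(2)] If {\bf T} holds and these two groups are finite, then {\bf H1*} holds.
\end{enumerate}
\end{mthm}

We deduce it from a statement in which neither Chow groups nor the regulator appear. Put $H:=H^3(X,\Lam(2))$ and
\[ U:=\Ker\Big(\dd:H\lra\bigoplus\nolimits_y H^4_y(\cX,\T_\infty(2))\Big), \]
where $\dd$ is the boundary map and $y$ runs through the generic points of the closed fibers. The Hochschild--Serre spectral sequence gives a filtration $F^\bullet H$ and an edge map $e:F^1H\to H^1(k,A)$.

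\begin{mthm}\label{str}
\begin{enumerate}
\item[(1)] The group $U/U_\Div$ is finite.
\item[(2)] The map $e$ induces a map $U_\Div\to H^1_g(k,A)_\Div$, whose kernel has finite exponent.
\item[(3)] If {\bf T} holds, the latter map is surjective.
\end{enumerate}
\end{mthm}

Three observations shorten the argument of \cite{SS}. First, $U/pU$ is finite, because at a good place the residues of $U$ lie in a divisible group. This gives (1) at once. It replaces the lemmas on inductive limits of Selmer groups in \cite{SS}, \S2, and the separate treatment of $\CH^2(X)_\ptor$ in \cite{SS}, \S3, which uses theorems of Salberger and of Saito.

Second, over a local field the kernel of $e$ is essentially dual to $H^1(\Xb,\Z_p)^{G_k}$. A subgroup of finite index in the latter comes from coverings which split at every point of the closed fiber, and unramified classes are orthogonal to such coverings. This proves Key Lemma \ref{key} in every residue characteristic. Its statement is that of \cite{SS}, Lemma 6.1.1, which is derived there from theorems of Sato on strictly semistable families, together with alterations and the Picard functor.

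Third, once the key lemma is known, (3) needs only an upper bound for a corank. One exact sequence gives this bound at all places.

We take from \cite{SS} the overall plan of comparing $H$ with a Selmer group through Jannsen's Hasse principle and truncated vanishing cycles; the use of vanishing cycles goes back to Langer and Saito \cite{LS}. The lattice $\varDelta$ of \S\ref{conv}, and the idea of bounding its rank by means of an auxiliary prime, also come from \cite{SS}, \S7. The pairing with split coverings is modelled on the case of curves, due to Saito \cite{Sai} and Kato \cite{Ka1}. No result proved in \cite{SS} is used. From $p$-adic Hodge theory we import the same two theorems as \cite{SS} does (Theorem \ref{hodge}). The key lemma uses in addition the products and one case of the local duality in \cite{Sat}.

In \S\ref{prel} we state the main results that we quote and draw some elementary consequences. In \S\ref{fin} we reduce Theorem \ref{main} to Theorem \ref{str}, and prove parts (1) and (2) of the latter assuming the key lemma. That lemma is established in \S\ref{keysec}, and part (3) in \S\ref{conv}.

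\section*{Notation}

\noindent 1.3. For a $p$-primary torsion group $M$, we denote by $M_\Div$ its maximal divisible subgroup. We call $M$ cofinitely generated if its Pontryagin dual is finitely generated over $\Z_p$; the rank of the dual is then $\corank M$. Cohomology of schemes is \'etale cohomology. We take $X$ to be geometrically integral, as we may by Shapiro's lemma. We put $n:=\dim X$ and assume $n\ge1$, since for $n=0$ all the groups above vanish.

\medskip
\noindent 1.4. Besides the {\it global case} of the introduction we consider the {\it local case}, in which $k$, $X$ and $\cX$ are replaced by their base changes to the completion at a finite place $v$. In the local case $\F$ is the residue field of $k$, $\ell$ is its characteristic, and $i:Y\hookrightarrow\cX$ and $j:X\hookrightarrow\cX$ are the inclusions of the two fibers. The closed fiber $Y$ is connected. Cohomology with $\Z_q$- or $\Q_q$-coefficients is then defined by projective limits of finite groups, and $H$ is cofinitely generated.

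\medskip
\noindent 1.5. The symbols $H$, $U$, $\dd$ and $e$ make sense in both cases. When the two cases occur together, local objects carry a subscript $v$. The $v$-component of $\dd$ is the composite of $H\to H_v$ with $\dd_v$. Indeed, the group $H^4_y$ is not changed by passing to $\cX_v$, because a henselian discrete valuation field of characteristic zero has the same Galois group as its completion.

\section{Preliminaries}\label{prel}

\subsection{Torsion groups}
\begin{lem}\label{alg}
Among $p$-primary torsion groups $M$, the property that $M/pM$ is finite passes to quotients, to extensions, and to kernels of maps into cofinitely generated groups. If $M$ has this property, then $M/M_\Div$ is finite.
\end{lem}
\begin{proof}
The first assertion follows from the snake lemma for multiplication by $p$. For the second, write $M=M_0+pM$ with $M_0$ finite, say killed by $p^a$. Then $p^aM=p^{a+1}M$, so $p^aM$ is divisible. The group $M/p^aM$ is a successive extension of $a$ quotients of $M/pM$.
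\end{proof}

\subsection{Selmer group}\label{selmer}
Let $k$ be global and put $V:=H^2(\Xb,\Q_p(2))$. For $*\in\{f,g\}$, let $H^1_*(k_v,A)$ be the image of the space $H^1_*(k_v,V)$ of \cite{BK2}, (3.7). For $v\nmid p$, the space $H^1_g(k_v,V)$ is all of $H^1(k_v,V)$, and $H^1_f(k_v,V)$ is its unramified part. A class in $H^1(k,A)$ belongs to $H^1_g(k,A)$ if it lies in $H^1_g(k_v,A)$ for all finite $v$ and in $H^1_f(k_v,A)$ for almost all $v$.

\begin{lem}\label{sel}
A divisible subgroup $D\subset H^1(k,A)$ which maps into $H^1_g(k_v,A)$ for all $v\mid p$ is contained in $H^1_g(k,A)$.
\end{lem}
\begin{proof}
For $v\nmid p$ we have $H^1_g(k_v,A)=H^1(k_v,A)_\Div$, which contains the image of $D$. Write a given $\xi\in D$ as $|A/A_\Div|\cdot\eta$ with $\eta\in D$. For almost all $v$, both $A$ and $\eta$ are unramified. Then $\xi_v$ comes from $H^1(\F_v,A_\Div)$, which is a quotient of $H^1(\F_v,V)$.
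\end{proof}

\subsection{Local-global principle}
Let $k$ be global or local. As $p$ is odd, $\mathrm{cd}_p(k)=2$. Hence $F^2H$ is a quotient of $H^2(k,H^1(\Xb,\Lam(2)))$, and the sequence
\begin{equation}\label{hs}
0\lra F^2H\lra F^1H\overset{e}{\lra}H^1(k,A)\lra0
\end{equation}
is exact. Put
\[ B:=H^1(\Xb,\Lam(2))_\Div,\qquad m:=|H^1(\Xb,\Lam(2))/B|,\qquad \varPhi:=H^2(k,B). \]
The group $\varPhi$ is divisible, and the natural map $\iota:\varPhi\to F^2H$ satisfies
\begin{equation}\label{mF}
\iota(\varPhi)=m\cdot F^2H .
\end{equation}

Now let $k$ be global. By Deligne's theorem \cite{De}, $H^3(\Xb,\Q_p(2))$ is pure of weight $-1$. So $H/F^1H$ is finite, and every divisible subgroup of $H$ lies in $F^1H$. The module $B$ is pure of weight $-3$, and Jannsen's Hasse principle for divisible modules of weights $\ne-2$ (\cite{Ja}, Theorem 1.5\,(a)) gives:

\begin{thm}[Jannsen]\label{hasse}
We have $\varPhi_v=0$ for almost all finite places $v$, and the restriction map $\varPhi\to\bigoplus_v\varPhi_v$ is bijective.
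\end{thm}

\subsection{$p$-adic \'etale Tate twist}
Let $k$ be local and put $d:=\dim\cX=n+1$. If $\ell\ne p$, then $\T_r(t)=\mu_{p^r}^{\otimes t}$. We use the following properties.
\begin{enumerate}
\item[{\bf (S1)}] {\it The complex $\T_r(t)$ extends $\mu_{p^r}^{\otimes t}$ on $X$ and is concentrated in degrees $[0,t]$. There are products $\T_r(s)\otimes^{\mathbb L}\T_r(t)\to\T_r(s+t)$ and a Chern class map $c_1:\Pic(\cX)\to H^2(\cX,\T_r(1))$, extending the usual ones on $X$.}
\item[{\bf (S2)}] {\it We have $H^5_z(\cX,\T_r(2))=0$ if $z\in Y$ has codimension $\ge3$ in $\cX$.}
\item[{\bf (S3)}] {\it We have $H^{2d}(\cX,\T_r(d))=0$.}
\item[{\bf (S4)}] {\it If $\ell=p$ and $Z\subset Y$ is closed of codimension $\ge2$ in $\cX$, then $H^s_Z(\cX,\tau_{\le2}Rj_*\mur)=0$ for $s\le4$.}
\end{enumerate}
For $\ell\ne p$, (S2) is absolute purity \cite{Fu}, and (S3) follows from proper base change and $\mathrm{cd}_p(Y)\le2d-1$. For $\ell=p$, (S1) and (S2) are in \cite{Sat}, Theorem 1.1.1 and \S4.5. The group in (S3) is dual to $H^1_Y(\cX,\Z/p^r)$ by \cite{Sat}, Theorem 10.1.1, and this vanishes because $\cX$ is normal. Finally (S4) is Hagihara's purity theorem (\cite{Sat}, A.2.4, A.2.6).

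Let $\delta:H^s(X,\mur)\to H^{s+1}_Y(\cX,\T_r(2))$ be the boundary map. The definition of $U$ can be restated in the following way.
\begin{enumerate}
\item[{\bf (U)}] {\it Every $\alpha\in U$ is represented, for large $r$, by a class $\alpha_r\in H^3(X,\mur)$ such that $\delta(\alpha_r)$ comes from $H^4_Z(\cX,\T_r(2))$ for a closed subset $Z\subset Y$ of codimension $\ge2$ in $\cX$.}
\end{enumerate}

\subsection{Local conditions at $p$}
We stay in the local case. Put
\begin{align*}
W_r&:=H^3(\cX,\tau_{\le2}Rj_*\mur)\\
&\phantom{:}=\Ker\big(H^3(X,\mur)\to H^0(Y,i^*R^3j_*\mur)\big),
\end{align*}
and let
\[ W:=\varinjlim\nolimits_r W_r\subset H,\qquad W_\Q:=\Q_p\otimes\varprojlim\nolimits_r W_r\subset H^3(X,\Q_p(2)). \]

\begin{thm}\label{hodge}
Let $\ell=p\ge5$, and let $s_r(2)$ be the log syntomic complex of the semistable scheme $\cX$.
\begin{enumerate}
\item[(1)] {\rm(Kato, Kurihara, Tsuji \cite{Ka2}, \cite{Ku}, \cite{Ts})} The period map is an isomorphism $s_r(2)\simeq i^*\tau_{\le2}Rj_*\mur$.
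\item[(2)] {\rm(Langer, Nekov\'a\v r \cite{La}, \cite{Ne}; see also \cite{NN}, Theorem A)} The kernel of the map $\Q_p\otimes\varprojlim_r H^3(Y,s_r(2))\to H^3(\Xb,\Q_p(2))$ has image $H^1_g(k,V)$ in $H^1(k,V)$.
\end{enumerate}
\end{thm}

\begin{lem}\label{tame}
\begin{enumerate}
\item[(1)] We have $F^2H\subset W$.
\item[(2)] If $\ell=p$, then $U\subset W$.
\item[(3)] If $\ell=p$, a divisible subgroup $D\subset F^1H$ lies in $W$ if and only if $e(D)\subset H^1_g(k,A)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) The maximal unramified extension $k^\ur$ has cohomological dimension one. So $F^2H$ dies on $X\otimes_kk^\ur$, and hence in the stalks of $i^*R^3j_*\Lam(2)$.

(2) The class $\alpha_r$ in (U) extends to $H^3(\cX\setminus Z,\T_r(2))$. By (S1) it extends to $H^3(\cX\setminus Z,\tau_{\le2}Rj_*\mur)$, which is $W_r$ by (S4).

(3) By Theorem \ref{hodge} and proper base change, the edge map sends $W_\Q\cap F^1$ onto $H^1_g(k,V)$. So if $e(D)\subset H^1_g(k,A)$, then $D\subset W+F^2H=W$.

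Conversely, let $D\subset W$. The group $D$ is the image of the subspace $D_\Q:=\Hom(\Q_p,D)$ of $F^1H^3(X,\Q_p(2))$, so it suffices to show $D_\Q\subset W_\Q$. The sheaves $i^*R^2j_*\mur$ are generated by symbols (\cite{BK1}, \cite{Hy}), so the reduction maps between them are surjective. It follows that $i^*R^3j_*\mur\to i^*R^3j_*\Lam(2)$ is injective, and that $W_r$ is the full inverse image of $W$. Now let $x=(x_r)\in H^3(X,\Z_p(2))$ have its image in $D_\Q$. The image of $x_r$ in $H$ is that of $p^{-r}x$, which lies in $W$. Thus $x_r\in W_r$ for all $r$, as required.
\end{proof}

\section{Finiteness result}\label{fin}

In this section $k$ is global, except in Key Lemma \ref{key}.

\subsection{Reduction to Theorem \ref{str}}
Let $N$ be the kernel of $H\to H^3(K,\Lam(2))$. Bloch's exact sequence (\cite{Bl}, Lecture 5, with \cite{MS}) reads
\[ 0\lra\CH^2(X,1)\otimes\Lam\lra N\lra\CH^2(X)_\ptor\lra0. \]
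Let $\varGamma\subset N$ be the image of the first term. It is divisible, and the regulator is by definition $e|_\varGamma$. A class in $H$ has no boundary at the points of $X$, so $N\subset U$ and $U/N=H^3_\ur(K,X;\Lam(2))$. We obtain an exact sequence
\[ 0\lra\CH^2(X)_\ptor\lra U/\varGamma\lra H^3_\ur(K,X;\Lam(2))\lra0 . \]
By Theorem \ref{str}\,(1), the two outer groups are both finite if and only if $\varGamma=U_\Div$.

If {\bf H1*} holds, Theorem \ref{str}\,(2) shows that the divisible group $U_\Div/\varGamma$ has finite exponent, so it is zero. If {\bf T} holds and $\varGamma=U_\Div$, then {\bf H1*} is the assertion of Theorem \ref{str}\,(3). Thus Theorem \ref{str} implies Theorem \ref{main}.

\subsection{Proof of Theorem \ref{str}\,(1)}
Choose a non-empty open subset $S^\circ\subset\Spec\OO_k[p^{-1}]$ over which $\cX$ is smooth, and let $\cX^\circ$ be its inverse image. Localization and purity give an exact sequence
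\[ H^3(\cX^\circ,\Lam(2))\lra H\lra\bigoplus_{v\in S^\circ}H^2(Y_v,\Lam(1))\lra H^4(\cX^\circ,\Lam(2)), \]
whose two end terms are cofinitely generated. For a closed point $v\in S^\circ$, the $v$-component of $\dd$ is obtained by restricting from $Y_v$ to its generic point. This restriction has kernel $\Pic(Y_v)\otimes\Lam$, since $\Br(Y_v)$ injects into the Brauer group of the function field. So if $U^\circ\subset H$ is the common kernel of these components of $\dd$, the sequence
\[ H^3(\cX^\circ,\Lam(2))\lra U^\circ\lra\bigoplus_{v\in S^\circ}\Pic(Y_v)\otimes\Lam\lra H^4(\cX^\circ,\Lam(2)) \]
is exact. Its third term is divisible, so $U^\circ/pU^\circ$ is finite by Lemma \ref{alg}. Finally $U$ is the kernel of a map from $U^\circ$ to the cofinitely generated group $\bigoplus_{v\notin S^\circ}\dd_v(H_v)$. By Lemma \ref{alg} again, $U/pU$ and $U/U_\Div$ are finite. \qed

\subsection{Proof of Theorem \ref{str}\,(2)}
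For $v\mid p$, the image of $U_\Div$ in $H_v$ is a divisible subgroup of $U_v\cap F^1H_v$. By Lemma \ref{tame}\,(2) and (3), $e(U_\Div)$ maps into $H^1_g(k_v,A)$. Hence $e(U_\Div)\subset H^1_g(k,A)_\Div$ by Lemma \ref{sel}. The kernel is controlled by the following local statement, to be proved in \S\ref{keysec}.

\begin{keylem}\label{key}
In the local case, the map $\dd\circ\iota$ on $\varPhi$ has finite kernel.
\end{keylem}

Granting this, Theorem \ref{hasse} shows that $\iota^{-1}(U)\simeq\bigoplus_v\Ker(\dd_v\circ\iota_v)$ is finite. By \eqref{mF}, $m\cdot(U\cap F^2H)$ is contained in the finite group $U\cap\iota(\varPhi)$. So $U\cap F^2H$ has finite exponent, and the assertion follows from \eqref{hs}. \qed

\section{Proof of the key lemma}\label{keysec}

Throughout this section $k$ is local.

\subsection{Duality}\label{dual}
For a prime $q$, the group $H^1(\Xb,\Z_q)$ is torsion-free. Its $G_k$-invariant part has the same rank as the $\Z_q$-dual of the geometric part of $\pi_1^{\mathrm{ab}}(X)$. That geometric part is an extension of $\widehat\Z^\rho$ by a finite group, where $\rho$ is the split toric rank of the reduction of the Albanese variety (\cite{Yo}, Theorem 1.1). Thus
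\begin{equation}\label{rho}
\dim H^1(\Xb,\Q_q)^{G_k}=\rho\qquad\text{for every prime $q$, including $\ell$.}
\end{equation}

Since $\cX$ is regular, we can choose a line bundle $L$ on $\cX$ which is ample on $X$. Put $h:=c_1(L)$ and consider the pairing
\begin{equation}\label{pair}
\begin{aligned}
\varPhi\times H^1(\Xb,\Z_p)^{G_k}&\lra H^2(k,H^{2n}(\Xb,\Lam(n+1)))=\Lam,\\
(\varphi,\psi)&\longmapsto\varphi\cup\psi\cup h^{n-1}.
\end{aligned}
\end{equation}
By Tate's local duality, the Pontryagin dual of $\varPhi$ is $\Hom_{G_k}(B,\Lam(1))$. By Poincar\'e duality and the hard Lefschetz theorem, the map from $H^1(\Xb,\Z_p)^{G_k}$ to this dual has finite kernel and cokernel. Hence
\begin{equation}\label{corank}
\corank\varPhi=\rho,
\end{equation}
and {\it a subgroup of finite index in $H^1(\Xb,\Z_p)^{G_k}$ has finite annihilator in $\varPhi$.} The same reasoning gives $\dim H^2(k,H^1(\Xb,\Q_q(2)))=\rho$ for every $q$.

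\subsection{Split coverings}
Let $\widetilde Y$ be the normalization of $Y_{\mathrm{red}}$. For a prime $q$, put
\[ \varPsi_q:=\Ker\big(H^1(\cX,\Z_q)=H^1(Y,\Z_q)\lra H^1(\widetilde Y,\Z_q)\big). \]
A homomorphism from a profinite group to $\Z_q$ vanishes if it vanishes on an open subgroup. Therefore {\it a class in $\varPsi_q$ vanishes at every point of $Y$.}

\begin{lem}\label{split}
The image of $\varPsi_p$ in $H^1(\Xb,\Z_p)^{G_k}$ has finite index.
\end{lem}
\begin{proof}
First, $\varPsi_q\to H^1(\Xb,\Z_q)$ is injective for all $q$. Indeed, if $\psi\in\varPsi_q$ dies on $\Xb$, then $\psi|_X$ comes from some $\theta\in H^1(k,\Z_q)$. A closed point $x\in X$ extends to a morphism $\Spec\OO_{k(x)}\to\cX$. The pull-back of $\psi$ along it vanishes at the closed point, so it vanishes. Thus $\theta$ dies over $k(x)$, and $\theta=0$. Since $\cX$ is normal, $\psi=0$.

Next, the rank of $\varPsi_q$ does not depend on $q$. For by descent along the finite surjection $\widetilde Y\to Y$ we have $\varPsi_q=H^1(C^\bullet\otimes\Z_q)$, where $C^s$ is the group of locally constant $\Z$-valued functions on the $(s+1)$-fold fiber power of $\widetilde Y$ over $Y$.

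By \eqref{rho}, it remains to show $\rank\varPsi_q\ge\rho$ for one prime $q\ne\ell$. The residues of a class in $H^1(X,\Q_q)$ at the generic points $y$ of $Y$ lie in $H^0(y,\Q_q(-1))=0$. By purity, therefore, $H^1(Y,\Q_q)=H^1(X,\Q_q)$. This space has dimension $\rho+1$, because $H^1(k,\Q_q)=\Q_q$ and $H^2(k,\Q_q)=0$.

Let $\chi$ generate $H^1(\F,\Z_q)$. On each component of $\widetilde Y$, a class in $H^1(Y,\Q_q)$ becomes a multiple of $\chi$, by the finiteness theorem of Katz and Lang (\cite{KL}, Theorem 1). If two components of $Y$ meet, their multiples agree, as one sees at a common closed point. Since $Y$ is connected, all the multiples agree. So $\varPsi_q\otimes\Q$ has codimension at most one in $H^1(Y,\Q_q)$.
\end{proof}

\subsection{Orthogonality}
\begin{lem}\label{orth}
For $\alpha\in U$ and $\psi\in\varPsi_p$ we have
\[ \alpha\cup\psi\cup h^{n-1}=0\quad\text{in }H^{2n+2}(X,\Lam(n+1)). \]
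\end{lem}
\begin{proof}
Take $\alpha_r$ and $Z$ as in (U), and let $\gamma\in H^4_Z(\cX,\T_r(2))$ map to $\delta(\alpha_r)$. By (S2), the map
\[ H^5_Z(\cX,\T_r(2))\lra\bigoplus\nolimits_z H^5_z(\cX,\T_r(2)) \]
is injective, where $z$ runs through the points of $Z$ of codimension two in $\cX$. Each group on the right can be computed on the henselization of $\cX$ at $z$. There $\psi$ vanishes, because it vanishes at $z$. Hence $\gamma\cup\psi=0$, and so $\delta(\alpha_r\cup\psi)=0$.

This means that $\alpha_r\cup\psi$ extends to $H^4(\cX,\T_r(2))$. By (S1), $\alpha_r\cup\psi\cup h^{n-1}$ extends to $H^{2d}(\cX,\T_r(d))$, which is zero by (S3).
\end{proof}

The Hochschild--Serre spectral sequence is multiplicative, and it identifies $H^{2n+2}(X,\Lam(n+1))$ with the target of \eqref{pair}. So by Lemma \ref{orth}, the group $\Ker(\dd\circ\iota)=\iota^{-1}(U)$ annihilates the image of $\varPsi_p$ under \eqref{pair}. It is therefore finite, by Lemma \ref{split} and \S\ref{dual}. This proves Key Lemma \ref{key}, and with it Theorem \ref{main}\,(1). \qed

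\section{Converse result}\label{conv}

We now assume {\bf T}. As in \cite{SS}, the Tate conjecture enters only through the resulting finiteness of $\Br(Y_a)_\ptor$ for the components $Y_a$ of the closed fibers, including those of characteristic $p$ (\cite{Ta}, (4.3); \cite{Mi}, Theorem 4.1).

\subsection{Proof of Theorem \ref{str}\,(3)}
We reduce the assertion to a local statement.

\begin{prop}\label{local}
In the local case, let $D\subset F^1H$ be a divisible subgroup with $e(D)\subset H^1_g(k,A)$. Then $\dd(D)\subset\dd\iota(\varPhi)$.
\end{prop}

Let $k$ be global. Put $G:=H^1_g(k,A)_\Div$ and $D:=m\cdot e^{-1}(G)$. By \eqref{hs} we have $e(D)=G$ and $e^{-1}(G)=p\cdot e^{-1}(G)+F^2H$. Multiply the last equality by $m$ and use \eqref{mF}. This gives $D=pD+\iota(\varPhi)$. As $\iota(\varPhi)$ is a divisible subgroup of $D$, the group $D$ is divisible.

Let $\alpha\in D$. By Proposition \ref{local}, for each $v$ there is $\varphi_v\in\varPhi_v$ with $\dd_v(\alpha)=\dd_v\iota_v(\varphi_v)$. By Theorem \ref{hasse}, the family $(\varphi_v)$ comes from some $\varphi\in\varPhi$. Then $\alpha-\iota(\varphi)$ lies in $U$ and has the same image under $e$ as $\alpha$. Thus $G\subset e(U\cap F^1H)$. Multiplying by the order of $U/U_\Div$, we get $G\subset e(U_\Div)$. \qed

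\subsection{Proof of Proposition \ref{local}, Step 1}
From here on $k$ is local. Let $Y_a$ be the irreducible components of $Y_{\mathrm{red}}$, indexed by an ordered set. Let $E_b$ $(b\in J)$ be the connected components of their pairwise intersections. All of these are smooth and proper over $\F$, and each $E_b$ lies on exactly two of the $Y_a$. For $c=(c_b)\in\Z^J$, define a divisor on $Y_a$ by
\[ c|_a:=\sum\nolimits_{E_b\subset Y_a}\pm\, c_bE_b, \]
where the sign is $+$ when $a$ is the smaller of the two indices attached to $E_b$. Put
\[ \varDelta:=\{c\in\Z^J\mid c|_a\text{ is numerically trivial for all }a\}. \]

Let $q$ be either $p$ or a prime different from $\ell$. Put $\cN_r:=\tau_{\le3}Ri^!\mu_{q^r}^{\otimes2}$ if $q\ne\ell$, and $\cN_r:=\tau_{\le3}Ri^!\T_r(2)$ if $q=\ell=p$. On $Y_a$, let $\Z/q^r(1)$ denote $\mu_{q^r}$ in the first case and $W_r\Omega^1_{\log}[-1]$ in the second. There is a distinguished triangle
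\begin{equation}\label{tri}
\bigoplus_a\Z/q^r(1)_{Y_a}[-2]\lra\cN_r\lra\bigoplus_b(\Z/q^r)_{E_b}[-3]\overset{g}{\lra}\bigoplus_a\Z/q^r(1)_{Y_a}[-1].
\end{equation}
For $c\in\Z^J$ and $\theta\in H^*(\F,\Z/q^r)$, the map $g$ sends $c\,\theta$ to $\pm(\theta\cup\cl(c|_a))_a$.

For $q\ne\ell$ this is the Mayer--Vietoris resolution of $Y$ combined with absolute purity, and $g$ is the alternating sum of Gysin maps. For $q=\ell=p$ we have $\cN_r=\nu^1_{Y,r}[-3]$ (\cite{Sat}, Lemma 1.3.1). Here $\nu^1_{Y,r}$ is the sheaf of tuples of logarithmic $1$-forms at the generic points of $Y$ whose residues sum to zero at each point of codimension one. Taking residues along the $E_b$ gives a map $\nu^1_{Y,r}\to\bigoplus_b(\Z/p^r)_{E_b}$, with kernel $\bigoplus_aW_r\Omega^1_{Y_a,\log}$ by \cite{GS}. The forms $d\log$ of local equations of the $E_b$ show that this map is surjective, and they give the formula for $g$.

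\begin{lem}\label{upper}
We have $\corank\dd(W)\le\rank\varDelta$.
\end{lem}
\begin{proof}
Take $q=p$ and put $M:=\varinjlim_rH^4(Y,\cN_r)$. Since $\T_r(2)$ is concentrated in degrees $\le2$, the localization triangle truncates to
\[ \T_r(2)\lra\tau_{\le2}Rj_*\mur\lra i_*\cN_r[1]. \]
So $\dd|_W$ factors through $M$. From \eqref{tri} we get an exact sequence
\[ \bigoplus_aH^2(Y_a,\Lam(1))\lra M\lra\bigoplus_bH^1(E_b,\Lam)\overset{g}{\lra}\bigoplus_aH^3(Y_a,\Lam(1)). \]
The map from the first term to $\bigoplus_yH^4_y(\cX,\T_\infty(2))$ factors through restriction to the generic points of the $Y_a$. Hence it factors through the finite group $\bigoplus_a\Br(Y_a)_\ptor$. It remains to show $\corank\Ker(g)\le\rank\varDelta$.

The constant classes $\Lam^J=H^1(\F,\Lam)^J$ have image of finite index in $\bigoplus_bH^1(E_b,\Lam)$, by \cite{KL}, Theorem 2. Suppose that $c\in\Lam^J$ is killed by $g$. Restrict to the normalization $C$ of a curve on $Y_a$ and apply the trace map $H^3(C,\Lam(1))\to\Lam$. This gives
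\[ \sum\nolimits_{E_b\subset Y_a}\pm\, c_b\deg(E_b\cdot C)=0. \]
As $a$ and $C$ vary, these are the linear equations over $\Z$ which define $\varDelta$. Their group of solutions in $\Lam^J$ has corank equal to $\rank\varDelta$.
\end{proof}

\subsection{Proof of Proposition \ref{local}, Step 2}
\begin{lem}\label{delta}
We have $\rank\varDelta\le\rho$.
\end{lem}
\begin{proof}
Take a prime $q\ne\ell$. A numerically trivial divisor on $Y_a$ is torsion in $\Pic(Y_a)$, because $\Pic^\tau$ is of finite type (\cite{SGA6}, XIII, \S4) and $\F$ is finite. So \eqref{tri} shows that $\varDelta\otimes\Q_q$ lies in the image of $H^3_Y(\cX,\Q_q(2))\to\Q_q^J$.

The space $H^s(Y\otimes\overline\F,\Q_q)$ has weights $\le s$ \cite{De}. Hence $H^3(\cX,\Q_q(2))=H^3(Y,\Q_q(2))=0$, and the localization sequence gives
\[ \rank\varDelta\le\dim H^3_Y(\cX,\Q_q(2))\le\dim H^2(X,\Q_q(2)). \]

For $s\le2$, the inertia invariants of $H^s(\Xb,\Q_q)$ have weights $\le s$. In dimension at most two this follows from the monodromy-weight theorem (\cite{RZ}, Satz 2.13, with \cite{dJ}), and the weak Lefschetz theorem reduces the general case to that one. Thus $H^s(\Xb,\Q_q(2))^{G_k}=0$ for $s\le2$. Also $H^2(k,\Q_q(2))=0$ by local duality. The Hochschild--Serre spectral sequence and Tate's Euler characteristic formula now give
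\begin{align*}
\dim H^2(X,\Q_q(2))&\le\dim H^1(k,H^1(\Xb,\Q_q(2)))\\
&=\dim H^2(k,H^1(\Xb,\Q_q(2))).
\end{align*}
The last number is $\rho$ by \S\ref{dual}.
\end{proof}

Let $D$ be as in Proposition \ref{local}. We claim that $D\subset W$. If $\ell=p$, this is Lemma \ref{tame}\,(3). If $\ell\ne p$, absolute purity embeds $H/W$ in the finite group $\bigoplus_TH^0(T,\Lam(-1))$, where $T$ runs through the triple intersections of the $Y_a$. The claim then follows because $D$ is divisible.

By Lemma \ref{tame}\,(1), the divisible group $\dd(D+\iota(\varPhi))$ is contained in $\dd(W)$. So its corank is at most $\rho$, by Lemmas \ref{upper} and \ref{delta}. Its divisible subgroup $\dd\iota(\varPhi)$ has corank exactly $\rho$, by Key Lemma \ref{key} and \eqref{corank}. The two groups are therefore equal. This proves Proposition \ref{local}, and completes the proofs of Theorems \ref{str} and \ref{main}. \qed

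\end{document}
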